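# Classification of Rational Chaotic Maps with a Closed-Form Invariant Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real rational maps of degree $d\ge2$ whose invariant probability density can be written piecewise in closed form. Closed form is meant in the wide sense of Painlevé and Umemura, which covers algebraic, elementary, Liouvillian, holonomic and elliptic functions. Exactly three families occur: finite Blaschke products, Lattès maps, and a $d$-parameter family of interval maps containing the composed maps of Jafarizadeh, Behnia, Khorram and Naghshara. The density is always algebraic, and we list it together with the Kolmogorov–Sinai entropy. In particular, the Chebyshev maps are the only polynomials with a closed-form invariant density.

**Keywords:** Chaos, Invariant measure, Entropy, Frobenius–Perron equation, Monodromy.

## 1. INTRODUCTION

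The long-time statistics of a chaotic one-dimensional map $f$ are described by an invariant density, that is, a solution of the Frobenius–Perron equation
$$\rho(y)=\sum_{x\in\mathbb R,\ f(x)=y}\frac{\rho(x)}{|f'(x)|}.\tag{1-1}$$
Few rational maps are known for which it can be solved explicitly. The oldest examples are the Ulam–von Neumann and Chebyshev maps [3, 4]. Umeno [5] obtained others from elliptic functions, and argued that his family is maximal among maps arising from an addition theorem. The authors of [1, 2] gave a hierarchy of interval maps and their compositions, with an explicit density and entropy. As we recall below, those maps are quotients of finite Blaschke products. The measures and entropies of Blaschke products are known [6, 7], and random compositions have been treated as well [8].

These works construct examples. To our knowledge it has not been decided whether other rational maps have an explicit density, even an algebraic one. The transcendence theorems for Schröder's equation and its relatives [9, 10] do not apply directly, since (1-1) involves several inverse branches, selected by the condition of being real.

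Here we solve this problem. We enlarge the hierarchy of [1], which has at most $\log_2d$ parameters in degree $d$, to a $d$-parameter family. This step uses only the known theory of Blaschke products. The new result is the converse: apart from this family, Blaschke products and Lattès maps, no rational map has a closed-form invariant density. Nothing is assumed about expansion, critical orbits or the number of real branches.

The paper is organized in the following way. Section 2 introduces the three families and defines closed form. Section 3 states and proves the classification. Section 4 gives the entropies, and a short conclusion follows.

## 2. Many-Parameter Families of Solvable Maps

Throughout, $f$ is a real rational function of degree $d\ge2$ acting on $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$, with iterates $f^n$ and Julia set $J\subset\hat{\mathbb C}$. Interval maps are included by extending the density by zero. A *Pick function* is a real rational function mapping the upper half-plane $\mathbb H$ into itself, that is, a finite Blaschke product written on $\mathbb H$.

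**Family I** consists of the maps $\pm R$, where $R$ is a Pick function.

**Family II** is built from the odd Pick functions
$$R(t)=at-\frac bt+\sum_j\frac{c_jt}{q_j^2-t^2},\qquad a,b\ge0,\quad c_j,q_j>0,\tag{2-1}$$
with distinct $q_j$. The degree $d$ equals the number of nonzero parameters. Since $R^2$ is even, the substitution $x=1/(1+t^2)$ gives a rational map of $[0,1]$ of degree $d$:
$$\Phi_R(x)=\frac1{1+R\big(\sqrt{(1-x)/x}\,\big)^2}.\tag{2-2}$$
The maps of [1] are obtained when $R$ is a composition of functions $\alpha^{-1}\tan(N\arctan t)$.

**Family III** consists of the real Lattès maps, the quotients of affine maps of a complex torus [13]. Such a map has three or four postcritical points $e_j$, with weights $\nu_j$ satisfying $\sum(1-1/\nu_j)=2$. It multiplies the length element
$$ds=\prod_{e_j\ne\infty}|x-e_j|^{1/\nu_j-1}|dx|\tag{2-3}$$
by $\sqrt d$. The elliptic maps of [5] belong here.

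We call $f$ *exceptional* if it is a Lattès map or is conjugate over $\mathbb C$ to $z^{\pm d}$ or to a Chebyshev map $\pm T_d$. Equivalently, $f$ is a self-covering of a Euclidean orbifold. If an iterate of $f$ is exceptional, so is $f$ [13].

A function is *holonomic* if it satisfies a linear differential equation over $\mathbb C(x)$. It is *classical* [11] if it lies in a tower $\mathbb C(x)=F_0\subset\dots\subset F_m$ of differential fields of meromorphic germs, each step being algebraic or strongly normal in Kolchin's sense [12]. Thus one may repeatedly integrate, exponentiate, substitute into elliptic or abelian functions, and solve algebraic or linear differential equations with previously constructed coefficients.

A density is **of closed form** if, after finitely many points are removed from $\hat{\mathbb R}$, it is analytic and classical on each remaining interval.

## 3. INVARIANT MEASURE

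**Theorem.** *Let $f$ have an invariant probability density $\rho$ of closed form. After a real Möbius change of variable, one of the following holds.*

*(I) $f=\pm R$ with $R$ a Pick function, $R(i)=i$, and $\rho=1/(\pi(1+x^2))$.*

*(II) $f=\Phi_R$, and $\rho$ is supported on $[0,1]$, where*
$$\rho(x)=\frac1\pi\frac{\sqrt\beta}{\sqrt{x(1-x)}\,(\beta+(1-\beta)x)}\tag{3-1}$$
*with $\beta>0$ satisfying*
$$a+b\beta+\sum_j\frac{c_j\beta}{1+q_j^2\beta}=1.\tag{3-2}$$

*(III) $f$ is a Lattès map, and $\rho\,dx$ is a constant multiple of (2-3) on each component of $\hat{\mathbb R}\setminus\{e_j\}$.*

*Conversely, each map listed has an invariant probability density, and all its invariant probability densities have the stated form.*

**Corollary.** *A real polynomial of degree $d\ge2$ has a closed-form invariant probability density only if it is affinely conjugate to $\pm T_d$. For the logistic map $rx(1-x)$ this happens exactly when $r=4$ or $r=-2$.*

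The Theorem rests on two statements, which need neither positivity nor integrability of $\rho$.

**Proposition A.** *If $f$ is not exceptional and (1-1) has a nonzero piecewise holonomic solution, then $J\subset\hat{\mathbb R}$.*

**Proposition B.** *If $f$ is not exceptional, every closed-form solution of (1-1) is piecewise holonomic.*

We first deduce the Theorem, and then prove the two propositions.

### 3.1 Deduction of the Theorem

We begin with the densities of the three families, following the standard argument [6, 7]. For $\zeta\in\mathbb H$ put $\mu_\zeta=\operatorname{Im}\zeta\,dt/(\pi|t-\zeta|^2)$, and for $\zeta\in\hat{\mathbb R}$ let $\mu_\zeta$ be the point mass. A Pick function satisfies $R_*\mu_\zeta=\mu_{R(\zeta)}$.

If $f=\pm R$, the Denjoy–Wolff theorem shows that $f^{2n}$ converges on $\mathbb H$ to a point $\zeta_0$. The densities $\mu_\zeta$ span a dense subspace of $L^1$. Hence
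$$f^{2n}_*\mu\longrightarrow\mu_{\zeta_0}\tag{3-3}$$
weakly, for every absolutely continuous probability $\mu$. An invariant density must therefore be $\mu_{\zeta_0}$ with $\zeta_0\in\mathbb H$. Moving $\zeta_0$ to $i$ gives (I).

Invariant densities of $\Phi_R$ correspond to even invariant densities of $R$. So $\zeta_0=i/\sqrt\beta$ for some $\beta>0$. The equation $R(\zeta_0)=\zeta_0$ is (3-2), and the image of $\mu_{\zeta_0}$ under $x=1/(1+t^2)$ is (3-1).

For a Lattès map use the coordinate $s$ of (2-3). If no $e_j$ is real, $f$ is a linear expanding circle map, whose only invariant density is constant. Otherwise let $S$ be the finite-dimensional space of functions constant on the components of $\hat{\mathbb R}\setminus\{e_j\}$. The map $f^n$ sends each component of $\hat{\mathbb R}\setminus f^{-n}\{e_j\}$ linearly onto one of these. Thus the $n$-th power of the transfer operator sends step functions of this finer partition into $S$. Such step functions are dense in $L^1$ as $n\to\infty$, and the operator has norm one. So every invariant density lies in $S$. One exists because the operator acts on $S$ as a stochastic matrix.

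Now let $\rho$ be of closed form and $f$ not Lattès. By Propositions A and B, either $J\subset\hat{\mathbb R}$ or $f$ is a power or Chebyshev map. In both cases $J$ lies in a circle. Such maps were described by Fatou (see [14]), and we recall the argument needed here.

The Fatou set has one or two components, each totally invariant under $f^2$. They cannot be rotation domains, so all orbits in them converge to cycles. By Poincaré recurrence $\rho\,dx$ is carried by $J$. Hence $J$ contains a real interval, and the circle is $\hat{\mathbb R}$. Some iterate maps this interval onto $J$, so $J$ is connected.

If $J=\hat{\mathbb R}$, then $f(\mathbb H)\subset\pm\mathbb H$ and $f$ is in Family I. Otherwise normalize $J=[0,\infty]$. Then $R(t)=\sqrt{f(t^2)}$ is a proper holomorphic self-map of $\mathbb H$, hence a Pick function. It is odd, because $R^2$ is even and $R$ is increasing between its poles. So $f$ is conjugate to $\Phi_R$. This proves the Theorem.

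For the Corollary, $\infty$ is attracting, so only (II) can occur. Normalize $J=[-1,1]$. Under $x=(z+1/z)/2$ the polynomial becomes a real proper self-map of $\{|z|>1\}\cup\{\infty\}$, totally ramified at $\infty$. This map is $\pm z^d$, so $f=\pm T_d$. The logistic map is conjugate to $z^2+r/2-r^2/4$, and the constant equals $-2$ exactly when $r=4$ or $r=-2$.

### 3.2 Holonomic densities: proof of Proposition A

We study relations among inverse branches by monodromy, as is done for the polynomial moment problem [16].

Put $\omega=\rho\,dx$. Choose a finite set $\Sigma\ni\infty$ containing the break points and the singularities of the differential equations of all pieces. The analytic continuations of the pieces span a local system $V\ne0$ of $1$-forms on $\hat{\mathbb C}\setminus\Sigma$, of finite rank.

Call a point *generic* if it is outside the grand orbits of $\Sigma$ and of the critical points. These orbits form a countable set, so we may take all paths to consist of generic points, except possibly for their endpoints. At a generic real point $y$, equation (1-1) gives the identity of germs
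$$\omega=\sum_{g(y)\in\mathbb R}\epsilon_g\,g^*\omega,\qquad\epsilon_g=\pm1,\tag{3-4}$$
where $g$ denotes an inverse branch of $f^n$. By continuation, at every generic $z$,
$$V_z\subset\sum_{\text{all }g}g^*V_{g(z)}.\tag{3-5}$$

A form near a puncture $p$, with local coordinate $w$, is *tame* if it is a convergent series $\sum_{s>0}a_sw^s\,dw/w$ with rational exponents of bounded denominator. Sums and pull-backs by inverse branches preserve tameness. Let $P\subset\Sigma$ be the set of points at which some section of $V$ is not tame. By (3-5), $P\subset f(P)$, so $f$ permutes $P$. Replacing $f$ by an iterate, we assume that it fixes each point of $P$. Then **no preimage of $p\in P$, other than $p$ itself, lies in $P$.**

For a local system $W$ on a compact Riemann surface $X$ minus a finite set, let $\nu(z)\le\infty$ be the order of its local monodromy at $z$. Put
$$\chi(W)=\chi(X)-\sum_z(1-1/\nu(z)).$$
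If $\psi:X'\to X$ is holomorphic and nonconstant, the orders $\nu'$ for $\psi^*W$ satisfy $\nu(\psi z)\le\nu'(z)\deg_z\psi$. The Riemann–Hurwitz formula gives the familiar orbifold inequality (compare [17])
$$\chi(\psi^*W)\le\deg\psi\cdot\chi(W),\tag{3-6}$$
with equality only for an orbifold covering. The monodromy factors through the orbifold fundamental group. This group is finite if $\chi(W)>0$ and virtually abelian if $\chi(W)=0$.

**Lemma 1.** *Let $U\ne0$ be a subsystem of $V$ satisfying (3-5). Every composition factor of $U$ has finite monodromy. If $U$ itself has finite monodromy, some section of $U$ is not tame.*

*Proof.* By (3-5), $U$ is a subquotient of $f_*U$ off a finite set. So each composition factor $W$ occurs in $f_*W_1$ for some composition factor $W_1$. Induction from a subgroup of finite index preserves semisimplicity. By Frobenius reciprocity, $W_1$ is therefore a quotient of $f^*W$.

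Choose one $W_1$ for each $W$. On a cycle of the map $W\mapsto W_1$ the rank is constant, so $(f^q)^*W\cong W$, where $q$ is the length of the cycle. By (3-6), $\chi(W)\ge0$, and equality would make $f$ exceptional. Thus $\chi(W)>0$ and $W$ has finite monodromy. Every other factor occurs in some $f^n_*W$ with $W$ on a cycle, so it has finite monodromy too.

If $U$ has finite monodromy, it is semisimple and contains such a $W$. The sections of $W$ are single-valued on the Galois cover defined by its monodromy. This cover is a sphere, because $\chi(W)>0$. If the sections were tame everywhere, they would be holomorphic differentials on the sphere, hence zero. ∎

We now distinguish two cases.

**Case 1: some $p\in P$ is not a critical point.**

Let $V^0\subsetneq V$ consist of the sections all of whose continuations are tame at $p$. Choose a generic real $y$ with $\omega_y\notin V^0_y$. Consider the monodromy-equivariant map
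$$\Pi:\ \bigoplus_gV_{g(y)}\ni(\eta_g)\longmapsto\sum_gg^*\eta_g ,$$
where $g$ runs over all $d^n$ inverse branches of $f^n$.

Its kernel lies in $\bigoplus V^0_{g(y)}$. Indeed, suppose that $\eta_{g_0}$ is not tame along a path $\delta$ to $p$, and continue the sum along $f^n\circ\delta$. The branch $g_0$ becomes biholomorphic at $p$. The other branches tend to points outside $P$ and give tame terms. So the sum is not tame, and in particular is not zero.

Let $v$ have entries $\epsilon_g\omega_{g(y)}$ at the real branches and zero elsewhere, so that $\Pi v=\omega_y$. Let $\bar v$ be its image in $\bigoplus(V/V^0)_{g(y)}$. It is nonzero, since $\omega_y\notin V^0_y$. The map $\Pi$ sends all monodromy translates of $v$ into $V_y$. By the statement about the kernel, the span of the translates of $\bar v$ has a basis of at most $\operatorname{rank}V$ translates.

Monodromy is transitive on the branches, so the supports of these basis vectors cover all $d^n$ branches. Therefore
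$$\#\big(f^{-n}(y)\cap\mathbb R\big)\ge d^n/\operatorname{rank}V.$$
The preimages of $y$ equidistribute to an ergodic invariant probability whose support is $J$ [15]. This measure gives positive mass to the closed forward-invariant set $\hat{\mathbb R}$, and hence full mass. So $J\subset\hat{\mathbb R}$.

**Case 2: every point of $P$ is critical.**

*Step 1: there is a nonzero residue.* The loops acting trivially on all composition factors of $V$ form a normal subgroup $G_0$. It acts unipotently, and has finite index by Lemma 1. Let $l\ge0$ be maximal such that the forms
$$(\sigma_1-1)\cdots(\sigma_l-1)\eta,\qquad\sigma_j\in G_0,\ \eta\in V,$$
span a nonzero subsystem $U$. Then $G_0$ acts trivially on $U$, and the displayed expression is additive in each $\sigma_j$. Every loop has a power whose lifts under $f$ are all loops in $G_0$. Applying such powers to (3-5) shows that $U$ satisfies (3-5). By Lemma 1, some section of $U$ is not tame at some $p\in P$.

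Take a Böttcher coordinate $w$ on a disc $D$ about $p$ with $D\cap\Sigma=\{p\}$, so that $w\circ f=w^\kappa$ with $\kappa\ge2$. Sections of $U$ have expansions $\sum a_sw^s\,dw/w$, with $s\in\frac1e\mathbb Z$ for a fixed $e$. Let $M_s$ be the norm of the functional $a_s$ on $U$.

For $s<0$, only the branches fixing $p$ contribute to $a_s$ in (3-5). Hence $M_s\le CM_{\kappa s}$, with $C$ independent of $s$. Cauchy's inequality on a circle $|w|=\varepsilon<1$ gives $M_s\le C'\varepsilon^{|s|}$. Consequently
$$M_s\le C^nC'\varepsilon^{\kappa^n|s|}\longrightarrow0.$$
So no negative exponents occur, and the section that is not tame has $a_0\ne0$.

Sections of $V$ have expansions $\sum a_{s,j}w^s(\log w)^j\,dw/w$, with $j$ bounded. Let $j_0$ be the largest $j$ for which $a_{0,j}$ is not identically zero on $V$, and put $\operatorname{res}=a_{0,j_0}$. By maximality, this functional is unchanged by continuation around $p$.

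Call a path *admissible* if it runs from a generic real point to $p$. Let $r(\gamma)$ be the value of $\operatorname{res}$ on the continuation of $\omega$ along $\gamma$. Then $r\not\equiv0$. Exactly $\kappa$ lifts of $\gamma$ under $f$ end at $p$. Summing over those lifts $\gamma_g$ that are admissible, (3-4) gives
$$r(\gamma)=\kappa^{-1-j_0}\sum_g\epsilon_g\,r(\gamma_g).\tag{3-7}$$

*Step 2: $r$ takes finitely many values.* Let $\Theta_\gamma(\sigma_1,\dots,\sigma_m)$ be the value of $\operatorname{res}$ on the continuation along $\gamma$ of $(\sigma_1-1)\cdots(\sigma_m-1)\omega$, for $\sigma_j\in G_0$. Take $m\ge0$ maximal such that some $\Theta_\gamma$ is nonzero. Then $\Theta_\gamma$ is additive in each argument, and is unchanged when $\gamma$ is preceded by a loop in $G_0$. So there are only finitely many $\Theta_\gamma$, up to sliding the base point along its real interval. It suffices to prove $m=0$.

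Suppose $m\ge1$, and let $\pi:X\to\hat{\mathbb C}$ be the compact cover defined by $G_0$. At points of $X$ not over $P$, the local monodromy is unipotent and of finite order, hence trivial. Thus
$$\Theta_\gamma\in H^1(X\setminus\pi^{-1}P,\mathbb C)^{\otimes m}.$$

On any finite cover $\pi_Y:Y\to\hat{\mathbb C}$, a class in $H^1(Y\setminus\pi_Y^{-1}P,\mathbb C)$ has a unique representative $\theta+\bar\phi$, where $\phi$ is holomorphic and $\theta$ has at most simple poles, all over $P$. This representation commutes with pull-back. We regard these forms as germs at the base point. Then
$$\Theta_\gamma=\kappa^{-1-j_0}\sum_g\epsilon_g\,(g^*)^{\otimes m}\Theta_{\gamma_g}.\tag{3-8}$$
Indeed, by (3-4) both sides have the same periods on the finite-index group of loops in $G_0$ whose lifts are loops in $G_0$.

Let $Q$ be the complement of small Böttcher discs about the points of $P$, so that $f^{-1}Q\subset Q$. Define a Hilbert norm, independent of the choice of $Y$, by
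$$\|\theta+\bar\phi\|^2=\frac1{\deg\pi_Y}\int_{\pi_Y^{-1}Q}\big(|\theta|^2+|\phi|^2\big).$$
Applying $g^*$ keeps the form on $Y$ and replaces $\pi_Y$ by $f\circ\pi_Y$. So $g^*$ has norm at most $d^{-1/2}$. As (3-8) has at most $\kappa$ terms,
$$\max_\gamma\|\Theta_\gamma\|\le d^{-m/2}\max_\gamma\|\Theta_\gamma\|.$$
This is a contradiction, so $m=0$.

*Step 3: a maximum principle.* Call an admissible path *extremal* if it maximizes $|r|$. By (3-7), all $\kappa$ lifts of an extremal path that end at $p$ are admissible and extremal. By induction, **every lift of an extremal path under $f^n$ that ends at $p$ starts on the real line.**

Deform and thicken an extremal path to obtain a smoothly immersed rectangle of arcs $\delta_u$, $0\le u\le1$, with the following properties. Each $\delta_u$ starts on $\mathbb R$ and ends in $D$ at modulus $|w|=t(u)>0$, with $t'>0$. Each $\delta_u$, followed by any path to $p$ in $D$, is extremal. Let $C_u$ be the circle $|w|=t(u)$, traversed once from the end of $\delta_u$. We discard the countably many $u$ for which $\delta_u$ or $C_u$ has a nongeneric point.

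Let $D_{n,u}$ be the component of $f^{-n}\{|w|<t(u)\}$ containing $p$. These domains exhaust the immediate basin $B$ of $p$, uniformly in $u$. The boundary of $D_{n,u}$ is a union of lifts $\tilde C$ of $C_u$.

Let $b$ be the initial point of such a lift, and join $b$ to $p$ by a path $\lambda$ in $D_{n,u}$. The path $\delta_u$ followed by $f^n\circ\lambda$ is extremal. Therefore the lift $\tilde\delta$ of $\delta_u$ ending at $b$ starts on $\mathbb R$.

We finish with a length–area argument. Let $\ell$ denote spherical length, and let $\mathcal A$ be the annulus swept by the $C_u$. The Cauchy–Schwarz inequality and the area formula give, for sums over all lifts under $f^n$,
$$\int_0^1\sum\ell(\tilde\delta)^2\,du\le C_1,\qquad\int_0^1\sum\ell(\tilde C)^2\,du\le C_1\operatorname{area}(f^{-n}\mathcal A),$$
with $C_1$ independent of $n$. Every orbit visits $\mathcal A$ a bounded number of times, so $\operatorname{area}(f^{-n}\mathcal A)\to0$. We may thus choose $u_n$ such that $\sum\ell(\tilde\delta)^2\le3C_1$ and $\max\ell(\tilde C)\to0$.

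Suppose that $\partial B$ contains $N$ points at distance greater than $\varepsilon$ from $\hat{\mathbb R}$. For large $n$, the set $\partial D_{n,u_n}$ passes arbitrarily close to each of them. This gives $N$ distinct points $b$ at distance greater than $\varepsilon$ from $\hat{\mathbb R}$, and so $N$ distinct lifts $\tilde\delta$ longer than $\varepsilon$. Hence $N\le3C_1/\varepsilon^2$.

It follows that $\partial B\setminus\hat{\mathbb R}$ is countable. One of the half-planes $\pm\mathbb H$ meets $B$. With this countable set removed it is still connected, so it lies in $B$. As $J$ is perfect, $J$ misses that half-plane, and by symmetry it misses the other. This proves Proposition A. ∎

### 3.3 Reduction to holonomic densities: proof of Proposition B

We show that for large $n$ each term on the right of (3-4) is algebraically independent of the left side. The following lemma then produces a linear differential equation. It is an analogue of the finiteness of abelian relations in web geometry.

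**Lemma 2.** *Let $k$ be algebraically closed of characteristic zero, and let $K_0,\dots,K_s$ be finitely generated extensions of $k$ in a common field. Suppose that each $K_j$, $j\ge1$, is algebraically independent of $K_0$ over $k$. Then $K_0\cap(K_1+\dots+K_s)$ has finite dimension over $k$.*

*Proof.* Let $L$ be the compositum and $\mathcal D$ its ring of $k$-linear differential operators. Put $T=\operatorname{Der}(L/k)$, $T_j=\operatorname{Der}(L/K_j)$ and $I_j=\mathcal DT_j$. The graded ring of $\mathcal D$ is $\operatorname{Sym}_LT$, and the characteristic variety of $\mathcal D/I_j$ lies in $T_j^\perp$. Independence means that $T_0^\perp\cap T_j^\perp=0$.

Put $I=I_0+\bigcap_{j\ge1}I_j$. The module $\mathcal D/I$ is a quotient of $\mathcal D/I_0$ and a subquotient of $\bigoplus_{j\ge1}\mathcal D/I_j$. Its characteristic variety therefore lies in $T_0^\perp\cap\bigcup_{j\ge1}T_j^\perp=\{0\}$. So it has finite dimension over $L$. The space in question is annihilated by $I$. It thus embeds in $\operatorname{Hom}_{\mathcal D}(\mathcal D/I,L)$, whose dimension over the constants $k$ is at most $\dim_L\mathcal D/I$. ∎

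The next lemma uses the rescaling idea of [18] and Ritt's theorem [9]. That theorem says that if the Poincaré linearizing function of a rational map at a repelling fixed point satisfies an algebraic differential equation, then the map is exceptional.

**Lemma 3.** *Let $\mathcal E$ be a finite-dimensional Galois-stable space of meromorphic forms on a finite Galois cover of $\hat{\mathbb C}$. If $f$ is not exceptional and $n$ is large, there is no relation $\theta=g^*\theta'\ne0$ with $\theta,\theta'\in\mathcal E$ and $g$ an inverse branch of $f^n$.*

*Proof.* The coefficients of the forms in $\mathcal E$ solve a linear differential equation over $\mathbb C(x)$, of order $N$ say. Choose a repelling periodic point $z_0$, of period $q$ and multiplier $\lambda$, whose cycle avoids $\infty$ and the singularities of this equation.

Suppose that relations exist for infinitely many $n$. We may take $n=n_0+qj$ with $n_0$ fixed. Continuing to $z_0$, we obtain germs $\theta_j\in\mathcal E$ at $f^{n_0}(z_0)$ with $(f^n)^*\theta_j\in\mathcal E$ at $z_0$. After normalizing and passing to a subsequence, $\theta_j\to\theta\ne0$.

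The maps $t\mapsto f^n(z_0+\lambda^{-j}t)$ converge to $f^{n_0}\circ\Psi$, where $\Psi$ is the Poincaré function of $f^q$. They pull $\theta_j$ back to forms $u_j(t)\,dt$. Each $u_j$ solves the rescaled equation, whose lower coefficients tend to zero. So the limit satisfies $u^{(N)}=0$, and
$$(f^{n_0}\circ\Psi)^*\theta=u(t)\,dt$$
with $u$ a polynomial. This is an algebraic differential equation for $\Psi$, contrary to Ritt's theorem. ∎

Work now in a differential closure $\mathcal U$ of the field of meromorphic germs at a generic real point, with variable $y$. Its constants are $\mathbb C$. Let $k$ be the algebraic closure of $\mathbb C(y)$ in $\mathcal U$; it contains every inverse branch $g$. If $E$ is a differential extension of $\overline{\mathbb C(x)}$, then $E_y$ and $E_g$ denote images of $E$ in $\mathcal U$ under differential embeddings taking $(x,d/dx)$ to $(y,d/dy)$ and $(g,d/dg)$ respectively.

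**Lemma 4.** *Let $E,E'$ be strongly normal extensions of $\overline{\mathbb C(x)}$, and let $f$ be non-exceptional. For all large $n$, all inverse branches $g$ of $f^n$ and all choices of embeddings, $E_y$ and $E'_g$ are algebraically independent over $k$.*

*Proof.* Suppose that they are dependent. By Kolchin's Galois correspondence [12, Ch. VI], their intersection is a nontrivial strongly normal extension of $k$, with connected group. By the structure theory of algebraic groups, it contains a strongly normal extension $F\ne k$ whose group $H$ is adjoint simple, $\mathbb G_a$, $\mathbb G_m$ or an abelian variety. We bound $n$ in each case.

*Simple $H$.* Each of $E,E'$ has only finitely many such subextensions. The $k$-derivations of $F$ commuting with $H$ form a Lie algebra $W$ over $k$. It carries the connection $\partial\mapsto[d/dy,\partial]\,dy$, which does not depend on the coordinate. The Galois group of this connection is $H$ in its adjoint representation.

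No nontrivial automorphism of $\operatorname{Lie}H$ commutes with $H$. So $W$ has no nontrivial horizontal Lie algebra automorphisms, and it descends uniquely to its field of moduli over $\mathbb C(y)$. This is the finite extension fixed by the Galois automorphisms that preserve the isomorphism class of $W$. We obtain a meromorphic connection $W_1$ on a compact curve $X_1$. In the same way, working over $\mathbb C(g)$, we obtain $W_2$ on $X_2$. These curves, their maps to the sphere and the connections come from a finite list independent of $n$.

Since $\mathbb C(y)\subset\mathbb C(g)$, the first field of moduli lies in the second. Hence there is a map $\psi:X_2\to X_1$ with $\psi^*W_1\cong W_2$, and $\deg\psi\ge c\,d^n$ for a fixed $c>0$.

Pull-back multiplies total irregularity by $\deg\psi$. This bounds $n$ if $W_1$ has an irregular singularity. Otherwise the monodromy of $W_1$ is Zariski dense in its Galois group, by Schlesinger's theorem [19]. It is then not virtually abelian, so $\chi(W_1)<0$, and (3-6) bounds $n$.

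*Commutative $H$.* Over an algebraically closed field, a strongly normal extension is generated by a point of its Galois group whose logarithmic differential is defined over the base. The group acts on this point by translation [12, Ch. VI]. Projecting such generators to $H$ gives $F=k(\xi)=k(\xi')$. The Galois group translates $\xi$ and $\xi'$ equally, so $\xi-\xi'\in H(k)$.

Their logarithmic differentials are $\alpha$ and $g^*\alpha'$. The components of $\alpha,\alpha'$ lie in a fixed finite-dimensional space of meromorphic forms on a fixed Galois cover $\pi:X\to\hat{\mathbb C}$. Let $S\subset X$ be a finite Galois-stable set containing all poles of this space. Let $\mathcal E$ be the space of forms with at most simple poles, all in $S$. We produce a relation forbidden by Lemma 3.

Suppose first that the monodromy $H_1(X\setminus S)\to H(\mathbb C)$ of $\exp\int\alpha$ has infinite image. On a common cover it agrees with that of $\exp\int g^*\alpha'$. Compose both with a homomorphism $H(\mathbb C)\to\mathbb Q$ that does not kill this finitely generated image. We obtain two nonzero cohomology classes that agree on the common cover. Their representatives $\theta+\bar\phi$ agree as well. Either the $\theta$ parts or the $\phi$ parts give the forbidden relation.

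Suppose now that the monodromy is finite. Then $H\ne\mathbb G_a$, since $\xi$ is not algebraic. So $\alpha-g^*\alpha'$ has at most simple poles. Define
$$\operatorname{irr}\alpha=\frac1{\deg\pi}\sum_{\text{poles}}(\text{order}-1),$$
which is unchanged on passing to a further cover. We have $\operatorname{irr}\alpha=d^{-n}\operatorname{irr}\alpha'$. The left side lies in $\frac1{\deg\pi}\mathbb Z$, and $\operatorname{irr}\alpha'$ is bounded. So for large $n$ both forms have only simple poles.

If $H=\mathbb G_m$, or if $\alpha$ has no poles, then $\xi$ is algebraic, which is excluded. Thus $H$ is an abelian variety and $\alpha$ has a nonzero residue. Now $\alpha-g^*\alpha'$ is holomorphic, so the residues agree on the common cover. Apply to them a real-linear functional that does not kill them all. Let $\theta,\theta'\in\mathcal E$ be the unique forms with the resulting real residues and purely imaginary periods. By uniqueness $\theta=g^*\theta'\ne0$, which is again the forbidden relation. ∎

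To pass from strongly normal extensions to towers we use two known results. Call $a\in\mathcal U$ *of first level* if it is algebraic over a strongly normal extension of $k$. Since $\mathcal U$ has no new constants, this is equivalent to the type of $a$ over $k$ being almost internal to the constants [20, Appendix]. Let $K,K'\subset\mathcal U$ be algebraically closed differential extensions of $k$ of finite transcendence degree.

**(a)** If $K\ne k$ embeds in the algebraic closure of a classical tower, then $K\setminus k$ contains an element of first level. Indeed, its types are analysable in the constants, and a type nonorthogonal to the constants has a nonalgebraic internal quotient [20; 21, Ch. 7, §4].

**(b)** Suppose $K\cap K'=k$. Let $K''\subset K$ be the smallest algebraically closed differential field containing $k$ over which $K$ and $K'$ are independent. Then $K''$ consists of elements of first level. This is the canonical base property of Pillay and Ziegler [22], in the uniform form proved by Chatzidakis [23].

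Write $K^\flat$ for the subfield of first-level elements of $K$. For fields as in (a), we claim:
$$K,\ K'\text{ dependent over }k\quad\Longrightarrow\quad K^\flat,\ K'^\flat\text{ dependent over }k.\tag{3-9}$$
If $K\cap K'\ne k$, apply (a) to the intersection. Otherwise (b) gives $K''\subset K^\flat$, and $K''$ and $K'$ are still dependent over $k$. Applying (b) to this pair with the roles exchanged proves (3-9).

Let $\rho_j$ be the finitely many pieces of $\rho$. The first-level part of the algebraic closure of $\mathbb C(x)\langle\rho_j\rangle$ has finite transcendence degree. It is therefore algebraic over a single strongly normal extension $E^{(j)}$. Choose $n$ so large that Lemma 4 applies to every pair of the $E^{(j)}$.

By (3-9), each field $k\langle\rho\circ g\rangle$ arising in (3-4) is then algebraically independent of $k\langle\rho\rangle$ over $k$. Differentiating (3-4) shows that all derivatives of $\rho$ lie in
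$$k\langle\rho\rangle\cap\sum_gk\langle\rho\circ g\rangle .$$
By Lemma 2, $\rho$ satisfies a linear differential equation over $k$. Its coefficients lie in a finite extension of $\mathbb C(y)$, so $\rho$ also satisfies one over $\mathbb C(y)$. The base point can be chosen in any piece. This proves Proposition B and completes the proof of the Theorem. ∎

## 4. KOLMOGOROV–SINAI ENTROPY

The classification yields the entropy of every rational map with a closed-form invariant density. In case (III) the map is piecewise linear and Markov in the coordinate $s$, with slopes $\pm\sqrt d$. Hence $h=\frac12\ln d$.

In cases (I) and (II) we use Jensen's formula, as in [7]. Let $\zeta$ be the fixed point of $R$ in $\mathbb H$, equal to $i$ and $i/\sqrt\beta$ respectively. The maps $\pm R$ in (I), and $R$ in (II), are expanding in the metric $\mu_\zeta$. The two-to-one factor $\Phi_R$ has the same entropy as $R$. So Rokhlin's formula gives $h=\int\ln|R'|\,d\mu_\zeta$.

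Write
$$R'(t)=C\,\frac{\prod_{j=1}^{d-1}(t-z_j)(t-\bar z_j)}{\prod_l(t-t_l)^2},$$
where the $z_j\in\mathbb H$ are critical points and the $t_l$ are the finite poles. For $\operatorname{Im}z\ge0$ we have $\int\ln|t-z|\,d\mu_\zeta=\ln|\zeta-\bar z|$. Therefore
$$h=\ln C+2\sum_j\ln|\zeta-\bar z_j|-2\sum_l\ln|\zeta-t_l|.\tag{4-1}$$
For example, $R=2t/(\alpha(1-t^2))$ gives $h=\ln\big((1+\sqrt\beta)^2/(1+\beta)\big)$.

The direct transition to chaos observed in [1] holds throughout Family II. The left side of (3-2) increases strictly with $\beta$ from $a$ to $a_*$, where $a_*=\infty$ if $b>0$ and $a_*=a+\sum c_j/q_j^2$ if $b=0$. So the invariant density exists exactly when
$$a<1<a_*.$$
That left side equals $R(\zeta)/\zeta$ at $\zeta=i/\sqrt\beta$. Hence the Denjoy–Wolff point is $\infty$ when $a\ge1$, and $0$ when $a_*\le1$. By (3-3), every absolutely continuous distribution on $[0,1]$ then collapses to the fixed point $x=0$ or $x=1$ respectively.

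## 5. Conclusion

We have classified the real rational maps with a closed-form invariant density. Up to a Möbius change of variable, the only such densities are the Cauchy density, the density (3-1) of [1], and the piecewise multiples of the flat length of a Lattès map. For the logistic map with $0<r<4$ there is no closed form, even at the parameters where the critical orbit is finite.

In [1] the absence of period doubling was attributed to the existence of the explicit measure. The Theorem makes this precise. A non-Lattès rational map with a closed-form density supported on a proper interval is conjugate to a member of Family II, and that family passes directly from a fixed point to chaos.

We have not excluded densities that satisfy a nonlinear algebraic differential equation without being classical. That question, and the corresponding classification in higher dimensions, remain open here.
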